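# The shifted Darboux theorem beyond affine charts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d\ge 3$, and let $X$ be a $(-d)$-shifted symplectic derived Artin stack with the resolution property and cohomological dimension less than $3\lceil d/2\rceil-d$. We show that $X$ is globally a twisted shifted cotangent bundle if and only if its form is exact and its Witt class is zero. For every $d\geq 1$ we also show that the étale local Darboux theorem holds at all points with a given affine stabiliser $G$ if and only if $G$ is reductive. So the extension to Artin stacks anticipated by Bouaziz and Grojnowski is false in every shift.

Let $X$ be a derived Artin stack, locally of finite presentation over a base $\mathcal R$ of characteristic zero. Fix $d\geq1$ and a flat line bundle $\mathcal L$ on $X$, that is, a line bundle on $X_{dR}$. Put $\mathcal P=\mathcal L[-d]$ and $M^\dagger=M^*\otimes\mathcal P^{-1}$.

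A *$\mathcal P$-shifted symplectic form* is a class $\omega\in H^2(X,\mathcal P\otimes F^2\mathbf L\Omega_X)$ whose leading term $\omega_2:\mathbf L_X^\dagger\to\mathbf L_X$ is a quasi-isomorphism (quis). For trivial $\mathcal L$ these are the $(-d)$-shifted forms of [PTVV]. We call $\omega$ *exact* if it vanishes in $H^2(X,\mathcal P\otimes \mathbf L\Omega_X)$. The basic examples are the twisted shifted cotangent bundles $\operatorname{Crit}(f)\to Y$, the zero loci of $\mathrm df$ for $f\in H^1(Y,\mathcal P)$.

Bouaziz and Grojnowski [BG, 3.6] show that an *affine* $X$ is of this form if (i) the Witt class of $\omega_2$ is zero, (ii) $\omega$ is exact, and (iii) $\mathcal L$ is trivial. Brav, Bussi and Joyce [BBJ] independently found a Zariski local normal form. In [BG, 3.7] it is suggested that every Artin stack is locally a twisted cotangent bundle, up to a quadratic bundle in middle degree. Normal forms for smooth atlases are given in [BBBJ]. The strongest result we know on the stack itself is Park's [Pa, Theorem B], which gives étale local models at points with reductive stabiliser.

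We prove two theorems.

The first (2.3) is global. For $d\ge3$ it removes (iii), and replaces "affine" by the resolution property and the bound
$$\operatorname{cd}X\le \tfrac{d+1}2\quad(d\text{ odd}),\qquad \operatorname{cd}X\le \tfrac d2-1\quad(d\text{ even})$$
on the cohomological dimension. Conditions (i) and (ii) are then necessary and sufficient. This covers, for instance, quasi-projective derived schemes whose dimension obeys the bound, and stacks $[\operatorname{Spec}A/G]$ where the dimension of the unipotent radical of $G$ obeys it. We show that every sufficiently connective Lagrangian in $\mathbf L_X$ comes from a fibration, and for this statement the bound is optimal (2.4).

The second (4.5) settles the local question. For **every** $d\geq 1$ and **every** non-reductive affine group $G$, there is a quotient stack with a point with stabiliser $G$, no étale neighbourhood of which has a Darboux form, or even a Lagrangian fibration. So Park's hypothesis on the stabiliser cannot be weakened at all. In particular, a $(-1)$-shifted symplectic stack with stabiliser $\mathbf G_a$ at a point need not be a critical locus near that point.

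For the first theorem we build $Y$ and $f$ together by square-zero extensions of $X$. The Hessian of the potential found at one stage determines the next extension, and this choice kills the leading obstruction.

The proof of the second has three steps. First, a Rozansky–Witten class vanishes on all Darboux models. Next, we realise a non-zero class on a stack with prescribed stabiliser. Finally, we show that it survives on every étale neighbourhood.

These classes are due to Rozansky and Witten [RW], Kapranov [Ka] and Kontsevich [Ko1]. Their vanishing is a form of the one-loop exactness of cotangent theories [Co]. The tetrahedral cocycle is Kontsevich's [Ko2]; see also [Wi]. The construction in 3.1 is Park's symplectic pushforward, and 1.2 is Ranicki's algebraic surgery. Related work on Lagrangian distributions includes [HHR], on formal charts for $d=1$, and [BKSY], on $C^\infty$ distributions for $d=2$.

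## Conventions

The ground field $k$ has characteristic zero, and is $\mathbf C$ in §§3–4. Stacks are quasi-separated derived Artin 1-stacks with truncation locally of finite type. In §§0–2 cotangent and de Rham complexes are relative to a fixed stack $\mathcal R$. We write $D$ for internal differentials, $\mathrm d$ for the de Rham differential, and $B/A$ for the cone of $A\to B$.

A complex $M$ is *$j$-connective* if $H^iM=0$ for $i>-j$. We write $\operatorname{cd}X$ for the cohomological dimension of the truncation of $X$ for quasi-coherent sheaves. Postnikov towers give
$$H^i(X,\mathcal P\otimes M)=0\ \text{ for } i\ge0,\quad\text{if $M$ is $j$-connective and } j>d+\operatorname{cd}X.\tag{$*$}$$

We say $X$ has the *resolution property* if every $0$-connective perfect complex receives a map from a vector bundle which is surjective on $H^0$. This holds for quotients of quasi-affine derived schemes by reductive groups. Hence it holds for quasi-projective derived schemes, and for $[\operatorname{Spec}A/G]$ with $G$ any affine algebraic group.

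## 0. Thickenings

**0.1** Let $A\to B$ be a map of connective cdga's with $B/A$ $r$-connective, $r\geq 1$. We may take $B=A[z_\alpha]$ with $\deg z_\alpha\le -r$. Then $\Omega^p_{B/A}$ lies in degrees $\le -pr$, and by the polynomial Poincaré lemma
$$0\to B/A\xrightarrow{\mathrm d}\Omega^1_{B/A}\xrightarrow{\mathrm d}\Omega^2_{B/A}\to\cdots$$
is exact. We record three consequences of this model.

(a) The cone of $\mathrm d:B/A\to\mathbf L_{B/A}$ is $2r$-connective, as it embeds in $\Omega^2_{B/A}$.

(b) The fibre of $B\otimes_A(B/A)\to\mathbf L_{B/A}$ is $2r$-connective, as this map is surjective, and is bijective in degrees $>-2r$.

(c) For a $j$-connective $B$-module $C$, the fibre of $B\otimes_AC\to C$ is $(B/A)\otimes_AC$, which is $(r+j)$-connective.

**0.2** Let $Z$ be a stack and $\delta:\mathbf L_Z\to M$ a map with $M$ $r$-connective, $r\ge2$. There is a square-zero extension $Z\to Z'$, with the same truncation, and a factorisation of $\delta$ as
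$$\mathbf L_Z\to\mathbf L_{Z/Z'}\xrightarrow{\rho}M$$
such that $\rho\circ\mathrm d:\mathcal O_Z/\mathcal O_{Z'}\to M$ is a quis. By 0.1(a) the fibre of $\rho$ is $2r$-connective.

For affine $Z$ this is [Lu, 7.4.1]. In general, let $Z_\bullet$ be the Čech nerve of an atlas $Z_0$ which is a disjoint union of affines. The module $\mathbf L_{Z_n/Z}=\bigoplus_i p_i^*\mathbf L_{Z_0/Z}$ on $Z_\bullet$ is induced from a projective module on $Z_0$, so $\delta$ extends to $\mathbf L_{Z_\bullet}$. The levelwise extensions form a smooth groupoid, and $Z'$ is its quotient.

Working with atlases in the same way, a sequence of such extensions with $r\to\infty$ has a union, obtained by taking the limit of the structure sheaves. A flat line bundle extends uniquely to all these thickenings, since they have the same de Rham stack.

**0.3** Complexes of forms on stacks are limits over smooth affine charts [PTVV, 1.14]. So a natural formula for cofibrant maps of cdga's $A\to B$ defines a map for morphisms of stacks. In §§1–2 our formulas involve only subquotients of the de Rham complex of $B$, as a module over that of $A$. They may therefore be twisted by $\mathcal P$, and we omit $\mathcal P$ when writing them on charts.

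## 1. Potentials and Lagrangians

**1.1** Given a triangle $S\to\mathbf L_X\to F$, put
$$\mathcal G(F)=\Gamma\big(X,\mathcal P\otimes\operatorname{fib}(\wedge^2\mathbf L_X\to\wedge^2F)\big).$$
There is a natural map $\mathcal G(F)\to\Gamma(X,\mathcal P\otimes F\otimes S)$. A *Lagrangian* is a triangle of perfect complexes together with a lift $\tilde\omega\in H^0\mathcal G(F)$ of $\omega_2$ for which the resulting map $F^\dagger\to S$ is a quis. The Witt class of $\omega_2$ is zero exactly when a Lagrangian exists ([BG, 3.1], [Ra]).

Given $i:X\to Y$, with $\mathcal P$ defined on $Y$, put
$$\mathcal E(Y)=\operatorname{fib}\big(\Gamma(Y,\mathcal P)\xrightarrow{\mathrm d}\Gamma(X,\mathcal P\otimes i^*\mathbf L_Y)\big).$$
A class in $H^1\mathcal E(Y)$ is a pair $(f,h)$, where $h$ is a nullhomotopy of $i^*\mathrm df$. In particular $\mathcal E(X)=\Gamma(X,\mathcal P\otimes\mathbf L\Omega_X/F^2)$, so $\omega$ is exact if and only if it is the boundary of some $\lambda\in H^1\mathcal E(X)$.

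On charts $A\to B$ we have $h\in B\otimes_A\Omega^1_A$, and $(f,h)\mapsto \mathrm dh$ defines a map $\mathcal E(Y)[1]\to\mathcal G(\mathbf L_{X/Y})$. The image of $\mathrm dh$ in $\mathbf L_{X/Y}\otimes i^*\mathbf L_Y$ is $\mathrm d_{B/A}h$. We call it the *Hessian* of $(f,h)$.

Suppose $\mathbf L_Y$ is perfect. The zero locus $\operatorname{Crit}(f)$ of $\mathrm df$ has relative cotangent complex $\mathbf L_Y^\dagger$. It carries a tautological $h$, the Liouville form, and the boundary of this pair is the standard symplectic form of [BG, 3.2]. Any $(f,h)\in H^1\mathcal E(Y)$ defines a map $g:X\to\operatorname{Crit}(f)$ over $Y$, which pulls back the tautological pair to $(f,h)$. The derivative $i^*\mathbf L_Y^\dagger\to\mathbf L_{X/Y}$ of $g$ is, up to sign, the transpose of the Hessian.

**1.2 Proposition.** *Let $X$ be quasi-compact with the resolution property. If the Witt class of $\omega_2$ is zero, there is a Lagrangian with $F$ $\lceil d/2\rceil$-connective.*

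*Proof.* Start with any Lagrangian. Suppose $F$ is $j$-connective with $j<\lceil d/2\rceil$. Choose a vector bundle $V$ and a map $E=V[j]\to F$ which is surjective on $H^{-j}$. The composite
$$e:E\to F\to S[1]\to E^\dagger[1]$$
lies in $\operatorname{Ext}^{d-2j+1}(V,V^*\otimes\mathcal L^{-1})$, and $d-2j+1\ge2$. So the fibre of $e[-j]$ is $0$-connective and surjects onto $H^0V$. Replacing $V$ by a vector bundle covering this fibre, we may assume $e=0$.

Now $S'=\operatorname{fib}(S\to E^\dagger)$ is isotropic. The nondegenerate complex $S'^\perp/S'$ is an extension of $E$ by the Lagrangian $E^\dagger$, with class $\pm e=0$. As $2$ is invertible, it is hyperbolic, so there is a Lagrangian splitting $E\to S'^\perp/S'$.

The preimage of $E$ in $S'^\perp$ is a Lagrangian in $\mathbf L_X$. Its quotient is an extension of $F/E$ by $E^\dagger$. Both are $(j+1)$-connective, since $d-j\ge j+1$. Now repeat. ∎

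## 2. A global Darboux theorem

**2.1 Lemma.** *Let $A\to B$ be a square-zero extension as in 0.2, with $\rho:\mathbf L_{B/A}\to F$ and $F$ $r$-connective. Then the fibre $Q$ of*
$$\operatorname{cone}(B/A\to\mathbf L_{B/A})\xrightarrow{\mathrm d}\wedge^2\mathbf L_{B/A}\xrightarrow{\wedge^2\rho}\wedge^2F$$
*is $3r$-connective.*

*Proof.* Use the model of 0.1, and let $Z^p\subset\Omega^p_{B/A}$ be the $\mathrm d$-closed forms. The cone in the statement is $Z^2$. The fibre $Q'$ of $\wedge^2\rho$ is $3r$-connective by 0.2, and there is a triangle $Q\to Q'\xrightarrow{\mathrm d} Z^3$. Since $Z^3$ lies in degrees $\le-3r$, it suffices to show that $H^{-3r}Q'\to H^{-3r}Z^3$ is surjective.

The target is spanned by classes $a\,\mathrm dz_1\mathrm dz_2\mathrm dz_3$, with $a\in A^0$ and $z_1,z_2,z_3$ generators of degree $-r$. Because $\rho\circ\mathrm d$ is a quis, so is $\mathrm d:\operatorname{fib}\rho\to Z^2$. Hence $\mathrm dz_2\mathrm dz_3=\mathrm d\beta$ in $H^{-2r}Z^2$, for some $\beta\in H^{-2r}\Omega^1_{B/A}$ with $\rho(\beta)=0$. Then $a\,\mathrm dz_1\,\beta$ is killed by $\wedge^2\rho$, so it lifts to $H^{-3r}Q'$. It maps to the given class, up to sign. ∎

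**2.2 Proposition.** *Let $\omega$ be exact, and let $S\to\mathbf L_X\to F$ be a Lagrangian with $F$ $r$-connective. Assume*
$$r\ge2,\qquad 3r>d+\operatorname{cd}X.$$
*Then there are a stack $Y$ locally of finite presentation over $\mathcal R$, a class $f\in H^1(Y,\mathcal P)$, and a symplectic equivalence $X\simeq\operatorname{Crit}(f)$. The projection $i:X\to Y$ is an isomorphism on truncations, and $i^*\mathbf L_Y\simeq S$ over $\mathbf L_X$.*

*Proof.* Fix a primitive $\lambda\in H^1\mathcal E(X)$ of $\omega$, and let $\tilde\omega\in H^0\mathcal G(F)$ be the Lagrangian structure. An *approximation of order $j$* consists of

1. a thickening $i:X\to Y$ with $\mathcal O_X/\mathcal O_Y$ $r$-connective;
2. a factorisation $\mathbf L_X\to\mathbf L_{X/Y}\to F$ such that the induced map $\kappa:i^*\mathbf L_Y\to S$ has $j$-connective fibre;
3. a class $(f,h)\in H^1\mathcal E(Y)$ which maps to $\lambda$ and to $\tilde\omega$.

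*The first approximation.* Let $Y$ be the square-zero extension defined by $\mathbf L_X\to F$. By 0.2, (1) and (2) hold with $j=2r-1$. Consider the square
$$\begin{array}{ccc}\mathcal E(Y)&\longrightarrow&\mathcal E(X)\\ \downarrow&&\downarrow\\ \mathcal G(F)[-1]&\longrightarrow&\Gamma(X,\mathcal P\otimes\wedge^2\mathbf L_X)[-1].\end{array}$$
The classes $\lambda$ and $\tilde\omega$ both map to $\omega_2$. The map between the horizontal cones comes from the map of Lemma 2.1. So the obstruction to lifting $(\lambda,\tilde\omega)$ to $H^1\mathcal E(Y)$ lies in $H^0(Y,\mathcal P\otimes Q)$. This group is zero by $(*)$.

*Improving an approximation.* Suppose given one of order $j\ge2r-1$. Its Hessian, pushed along $\mathbf L_{X/Y}\to F$, is a map $\sigma:F^\dagger\to i^*\mathbf L_Y$. By (3), $\kappa\sigma$ is the quis $F^\dagger\to S$. Hence $C=\operatorname{cone}\sigma$ is identified with $\operatorname{fib}\kappa$, and is $j$-connective.

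Let $Y\to Y'$ be the square-zero extension defined by the map $\mathbf L_Y\to i_*C$ adjoint to $i^*\mathbf L_Y\to C$. Clearly (1) holds for $Y'$. The fibre of $i^*\mathbf L_{Y'}\to S$ is the fibre of $\operatorname{fib}\kappa\to i^*\mathbf L_{Y/Y'}$. This last map is a section of
$$i^*\mathbf L_{Y/Y'}\to i^*i_*C\to C,$$
whose fibre is $(r+j)$-connective by 0.2 and 0.1(c). So (2) holds with $j+r-1>j$ in place of $j$.

It remains to lift $(f,h)$ to $H^1\mathcal E(Y')$. On charts $A'\to A\to B$ for $Y',Y,X$, the obstruction is the class of $h$ in $H^0(\mathcal P\otimes K)$, where
$$K=\operatorname{cone}\big(A/A'\to B\otimes_A\mathbf L_{A/A'}\big).$$
Consider the maps
$$K\to(B/A)\otimes_A\mathbf L_{A/A'}\xrightarrow{1\otimes\rho}(B/A)\otimes_AC\xrightarrow{\mathrm d\otimes1}\mathbf L_{B/A}\otimes_BC\to F\otimes_BC.$$
By 0.1(a), 0.2, 0.1(b) and (2) respectively, the connectivities of their fibres are at least
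$$2j,\qquad r+2j,\qquad 2r+j,\qquad 2j+1.$$
All four are at least $3r$, since $j\geq 2r-1$ and $r\ge2$. By $(*)$, the group $H^0(\mathcal P\otimes K)$ therefore injects into $H^0(\mathcal P\otimes F\otimes C)$. The obstruction maps to the image of $\mathrm d_{B/A}h$, which is the composite
$$F^\dagger\xrightarrow{\sigma}i^*\mathbf L_Y\to C.$$
This is zero by the definition of $C$. So $(f,h)$ lifts, and the lift satisfies (3) by naturality.

*The limit.* We obtain approximations $Y_1\to Y_2\to\cdots$ of orders tending to infinity. Let $Y$ be their union. Then $i^*\mathbf L_Y\to S$ is a quis. As $i$ is an isomorphism on truncations, $\mathbf L_Y$ is perfect, and $Y$ is locally of finite presentation [Lu, 7.4.3.18].

By $(*)$, $H^1\mathcal E(Y)\to H^1\mathcal E(Y_n)$ is surjective for large $n$. So there is a pair $(f,h)$ on $Y$ satisfying (3). It defines $g:X\to\operatorname{Crit}(f)$, pulling back the standard form to $\omega$. By 1.1 the relative derivative of $g$ is the transpose of $F^\dagger\to S$, so $g$ has zero cotangent complex. Since $\mathbf L_Y^\dagger$ is $2$-connective, $\operatorname{Crit}(f)$ has the same truncation as $Y$ and $X$. Hence $g$ is an equivalence. ∎

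**2.3 Theorem.** *Let $d\ge3$. Let $X\to\mathcal R$ be locally of finite presentation, with $X$ quasi-compact, having the resolution property, and satisfying*
$$\operatorname{cd}X<3\lceil d/2\rceil-d.$$
*Let $\mathcal L$ be any flat line bundle on $X$, and let $\omega$ be an $\mathcal L[-d]$-shifted symplectic form. The following are equivalent.*

i) *$\omega$ is exact and the Witt class of $\omega_2$ is zero.*

ii) *$(X,\omega)\simeq\operatorname{Crit}(f)$ for some $Y$ locally of finite presentation over $\mathcal R$ and some $f\in H^1(Y,\mathcal P)$.*

*In this case $Y$ can be chosen with the same truncation as $X$, and with $\mathbf L_Y$ of Tor amplitude in $[-\lfloor d/2\rfloor,1]$.*

*Proof.* The form on $\operatorname{Crit}(f)$ is exact and $\mathbf L_Y$ gives a Lagrangian, so (ii) implies (i). For the converse apply 1.2, and then 2.2 with $r=\lceil d/2\rceil\ge2$. ∎

Over $\mathcal R=\operatorname{Spec}k$ exactness is automatic, since $2-d<0$ and de Rham cohomology vanishes in negative degrees. There the Witt class is the only obstruction.

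**2.4** The bound in 2.2 is optimal for $r=\lceil d/2\rceil$ and every $d\geq 3$. Let $Z$ be an abelian variety of dimension $c=3r-d$, and let $0\ne e\in H^c(Z,\mathcal O)$. Put
$$X=T^*[-d]Z\times\operatorname{Spec}k[x_1,x_2,x_3,y_1,y_2,y_3],\qquad \deg x_i=r-d,\quad\deg y_i=-r,$$
with its standard form. Then $\operatorname{cd}X=c$. We have a hyperbolic splitting $\mathbf L_X=S_0\oplus F$, where $S_0$ is spanned by $\Omega^1_Z$ and the $\mathrm dx_i$, and $F$ is $r$-connective.

The tensor $e\,y_3(\mathrm dy_1\otimes \mathrm dy_2\pm \mathrm dy_2\otimes \mathrm dy_1)$ has degree $-d$, so it defines a map $S_0\to F$. For one choice of sign its graph $S$ is a Lagrangian with quotient $F$. This $S$ has a section $\alpha=\mathrm dx_1\pm e\,y_3\mathrm dy_2$, and $\mathrm d\alpha$ maps to $\pm e\,\mathrm dy_3\mathrm dy_2\neq0$ in $H^*(X,\wedge^2F)$.

If $S$ were $i^*\mathbf L_Y$, then $\alpha$ would vanish in the de Rham complex relative to $Y$, and so would $\mathrm d\alpha$. Thus $S$ comes from no morphism $X\to Y$.

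**Remark.** This example does have other Lagrangians which come from fibrations. We do not know the largest cohomological dimension for which *some* Lagrangian must do so. For $d\le2$ the base $Y$ has a larger truncation than $X$ in general, and Theorem 2.3 does not cover these cases. The rest of the paper applies to all $d\geq1$.

## 3. An obstruction

From now on $k=\mathbf C$, $\mathcal P=\mathcal O[-d]$, and cotangent complexes are absolute unless marked otherwise. We write $\Pi:\mathbf L\otimes\mathbf L\to\mathcal O[d]$ for the pairing inverse to a symplectic form.

**3.1** Let $N\to Y\xrightarrow{p}\operatorname{Spec}\mathbf C$ be locally of finite presentation. Suppose $N\to Y$ has a relative symplectic form with primitive $(\phi,\lambda)$. As $\lambda$ is a nullhomotopy of $\mathrm d_{N/Y}\phi$, it lifts $\mathrm d\phi$ to a class $\mu\in H^1(N,\mathcal P\otimes\mathbf L_Y)$. Following [Pa], let $q:X=p_*N\to N$ be the zero locus of $\mu$. Then $\mathbf L_{X/N}$ is the pullback of $\mathbf L_Y^\dagger$.

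On charts, lift $\lambda$ to an absolute form $\tilde\lambda$, and let $h\in\mathcal O_X\otimes\Omega^1_Y$ be the tautological nullhomotopy of $\mu$. Then $(\phi,\tilde\lambda\pm h)$ is the primitive of a closed form on $X$. Its leading term $\mathrm d\tilde\lambda\pm\mathrm dh$ lies in $\mathcal O_X\otimes\Omega^2_N+\Omega^1_Y\wedge\Omega^1_X$.

So $\mathbf L_X^\dagger\to\mathbf L_X$ takes the dual of the filtration $\mathbf L_Y\to\mathbf L_N\to\mathbf L_X$ to this filtration. On the graded pieces it is $\pm1$, the form of $N/Y$, and $\pm1$. Hence $X$ is symplectic, and
$$\text{the pairings on } q^*\mathbf L_N \text{ pulled back from } \mathbf L_X \text{ and from } q^*\mathbf L_{N/Y} \text{ agree.}\tag{$**$}$$

Call $p_*N$ a *Darboux model* if $\mathbf L_{N/Y}$ is the pullback of a perfect complex on $Y$. Taking $N=Y$ gives $\operatorname{Crit}(f)$. Taking $N=\operatorname{Spec}\operatorname{Sym}P$, for a quadratic bundle $P$ in middle degree, gives the models of [BG, 3.7]. Taking $N$ to be the zero locus of an isotropic section of a shifted orthogonal or symplectic bundle gives the symplectic zero loci of [Pa].

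More generally, call $\pi:X\to Y$, with $\mathbf L_Y$ perfect, a *weak polarisation* if

- $\Pi$ vanishes on $\pi^*\mathbf L_Y\otimes\pi^*\mathbf L_Y$, and
- the class of $\mathbf L_X$ in $K_0(X)$ is pulled back from $K_0(Y)$.

Darboux models have weak polarisations, by $(**)$. Every Lagrangian fibration is one.

**3.2** Let $N\to Y$ be symplectic, and write $\mathbf L=\mathbf L_{N/Y}$. A perfect complex $E$ on $N$ has an Atiyah class $\mathrm{at}_E:E\to E\otimes\mathbf L[1]$. Put
$$\tau_n(E)=\operatorname{tr}(\mathrm{at}_E^n)\in H^n(N,\mathbf L^{\otimes n}).$$
The Atiyah class is a natural transformation of exact functors, so $\tau_n$ is additive in triangles. It is compatible with pullback, and for $n\geq1$ it vanishes on complexes pulled back from $Y$.

Define $\Pi':\mathbf L^{\otimes3}\to\mathcal O[2d+1]$ by applying $\mathrm{at}_{\mathbf L}$ to the first factor, and pairing its two outputs with the other two factors by $\Pi$. Put
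$$\theta(N/Y)=\begin{cases}\Pi(\tau_2(\mathbf L))\in H^{d+2}(N,\mathcal O),& d\text{ even},\\ \Pi'(\tau_3(\mathbf L))\in H^{2d+4}(N,\mathcal O),& d\text{ odd}.\end{cases}$$
These are the Rozansky–Witten classes of the theta graph and of the tetrahedron. They commute with étale pullback. When $Y$ is a point we write $\theta(N)$.

**Lemma.** i) *If $X=p_*N$, then $\theta(X)=q^*\theta(N/Y)$.*

ii) *If $X$ has a weak polarisation, then $\theta(X)=0$.*

*Proof.* In case (ii) put $N=Y$ and $q=\pi$. Then in both cases $(**)$ holds, and $[\mathbf L_X]=q^*\xi$, where $\xi\in K_0(N)$ differs from $[\mathbf L_{N/Y}]$ by a class from $Y$. The absolute class $\tau_n(\xi)\in H^n(N,\mathbf L_N^{\otimes n})$ therefore maps both to $\tau_n(\mathbf L_X)$ and to the relative class $\tau_n(\mathbf L_{N/Y})$.

The maps $q^*\mathbf L_N\to\mathbf L_X$ and $\mathbf L_N\to\mathbf L_{N/Y}$ commute with Atiyah classes. So $(**)$ implies that the two versions of $\Pi'$ also agree on $q^*\mathbf L_N^{\otimes3}$. Hence $\theta(X)=q^*\theta(N/Y)$, and in case (ii) the right side is zero. ∎

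## 4. Non-reductive stabilisers

**4.1** Let $W=\mathbf C[x_1,\dots,x_n,y_1,\dots,y_n]$, with generators in degrees $\leq 0$ and $\deg x_i+\deg y_i=-d$. Give it the standard Poisson bracket of degree $d$. For $H$ in $W$, possibly with coefficients in a graded commutative algebra, define $\Theta(H)$ by contracting copies of the third derivative of $H$ at the origin with the Poisson tensor. We contract along the theta graph if $d$ is even, and along the tetrahedron if $d$ is odd.

The next lemma is a version of the non-triviality of Kontsevich's tetrahedral cocycle.

**Lemma.** *Let $d$ be odd and $n=6$, with the $x_i$ even and the $y_i$ odd. Let $H=\sum T_ww$ be the generic even cubic, with one variable $T_w$ for each cubic monomial $w$. Then $\Theta(H)$ is not in the ideal $J\subset\mathbf C[T]$ generated by the coefficients of $\{H,H\}$.*

*Proof.* Write $p_i=\partial/\partial x_i$ and $\eta_i=\partial/\partial y_i$. Take four copies $p_i^v,\eta_i^v$, for $1\le v\le4$, and let $\mathcal D$ be the free supercommutative algebra on them. Apply the $v$th copy to the $v$th factor of $H^{\otimes4}$ and evaluate at the origin. This identifies the quartic part of $\mathbf C[T]$ with the $S_4$-coinvariants of the part of $\mathcal D$ of multidegree $(3,3,3,3)$. Put
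$$\Pi_{vw}=\sum_i(p_i^v\eta_i^w+p_i^w\eta_i^v).$$
Up to a non-zero scalar, $\Theta(H)$ is the image of $\prod_{v<w}\Pi_{vw}$. The quartic part of $J$ is spanned by the images of the elements $\Pi_{12}Q$, where $Q$ is a monomial in
$$p_i^1+p_i^2,\quad \eta_i^1+\eta_i^2,\quad p_i^3,\quad\eta_i^3,\quad p_i^4,\quad\eta_i^4.$$

Take the exterior algebra on six generators $\epsilon_{vw}=\epsilon_{wv}$, $v\ne w$, and set $\epsilon_{vv}=0$. Write $\mathcal D=\bigotimes_{i=1}^6\mathcal D_i$ according to the lower index. Let $\ell_i$ be the linear map on $\mathcal D_i$ which sends $p_i^v\eta_i^w$ to $\epsilon_{vw}$ and kills all other monomials. Then $\ell=\ell_1\cdots\ell_6$ maps $\mathcal D$ to the top exterior power, and is supported in multidegree $(3,3,3,3)$. It is $S_4$-invariant, because a transposition of vertices permutes the six edges evenly.

We have
$$\ell\Big(\prod_{v<w}\Pi_{vw}\Big)=6!\,2^6\prod_{v<w}\epsilon_{vw}\ne0.$$
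On the other hand, each term of $\ell(\Pi_{12}Q)$ is a product of six vectors from the span of
$$\epsilon_{12},\qquad\epsilon_{13}+\epsilon_{23},\qquad\epsilon_{14}+\epsilon_{24},\qquad\epsilon_{34}.$$
This span has dimension four, so $\ell$ kills $J$. ∎

**4.2** The degrees now have to be arranged so that no extra automorphisms appear in the resulting stack.

**Proposition.** *For each $d\ge1$ there are an algebra $W$ as above, a cdga*
$$C=\mathbf C[u,s,t_1,\dots,t_l]/(s^5),\qquad\deg u=2,\quad\deg s=0,\quad\deg t_a\in\{0,-1\},$$
*and $H\in C\otimes W$ of degree $1-d$, with the following properties.*

i) *$Du=Ds=0$, and each $Dt_a$ is a quadratic form in $t_1,\dots,t_{a-1}$ with coefficients in $\mathbf C[u]$.*

ii) *$H\in(x,y)^3$ and $DH+\frac12\{H,H\}=0$.*

iii) *$\Theta(H)$ is non-zero in the cohomology of $C/((t)^5,u^{d+5})$.*

*Proof.* For $d$ even take $l=0$, $n=2$, $\deg x_i=-1$, $\deg y_i=1-d$, and
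$$H=x_1y_1z,\qquad z=ux_2+u^{d/2}y_2.$$
As $x_1,y_1,z$ are odd, $\{H,H\}=0$. The contraction $\Theta(H)$ is a non-zero multiple of the Gram determinant of $x_1,y_1,z$, hence of $u^{1+d/2}$.

Let $d=2m+1$. Take $n=6$, and give $x_i$ and $y_i$ the degrees $-m$ and $-m-1$, in the order which makes $x_i$ even. For each monomial $w$ of length $3\le|w|\le6$, take a variable $T_w$ of degree $1-d-\deg w$. This degree is non-negative. Put $H_j=\sum_{|w|=j+2}T_ww$, and define $D$ by
$$DH_j+\tfrac12\sum_{a+b=j}\{H_a,H_b\}=0,\qquad1\le j\le4.$$
Thus $\mathbf C[T]$ is the Chevalley–Eilenberg complex of the nilpotent Lie algebra $(x,y)^3/(x,y)^7$. The element $H=\sum_{j=1}^4s^jH_j$ satisfies (ii), since $s^5=0$.

Now substitute $T_w=u^{a_w}t_w$, where $a_w=\lceil\deg T_w/2\rceil$. If $T_{w'}T_{w''}$ occurs in $DT_w$, then $\deg T_{w'}+\deg T_{w''}=\deg T_w+1$, so $a_{w'}+a_{w''}\ge a_w$. Hence $Dt_w=u^{-a_w}DT_w$ is polynomial. Ordering the $t_w$ by the length of $w$ gives (i).

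We have $\Theta(H)=s^4\Theta(H_1)$. If (iii) failed, $\Theta(H_1)$ would lie in the ideal generated by the $Dt_w$, by $(t)^5$ and by $u^{d+5}$. But it is quartic in the $t$'s and has degree $2d+4$, and no monomial of this kind is divisible by $u^{d+5}$. By homogeneity it would lie in the ideal generated by the $Dt_w$. Setting $u=1$, and $t_w=0$ for $|w|>3$, contradicts 4.1. ∎

**4.3** Let $\mathcal B_0$ be a smooth stack with a class in $H^2(\mathcal B_0,\mathcal O)$. Regard this class as a map of cdga's $\mathbf C[u]\to\Gamma(\mathcal B_0,\mathcal O)$. Let $A=C\otimes W$ with differential $D+\{H,-\}$, and put
$$\mathcal B=\operatorname{Spec}_{\mathcal B_0}(\mathcal O\otimes^L_{\mathbf C[u]}C),\qquad N=\operatorname{Spec}_{\mathcal B_0}(\mathcal O\otimes^L_{\mathbf C[u]}A).$$

On an affine chart of $\mathcal B_0$ the class $u$ vanishes, so $N\to\mathcal B$ becomes the product of the chart with $\operatorname{Spec}A/u\to\operatorname{Spec}C/u$. Here $C/u$ is connective and quasi-smooth, and $A/u$ is obtained from it by attaching finitely many cells in degrees $\le0$. So $\mathbf L_{\mathcal B}$ is perfect of amplitude $[-1,1]$, and $N\to\mathcal B$ is affine and finitely presented. The same description shows that the strict complexes $\Omega^p_{A/C}$ compute $\wedge^p\mathbf L_{N/\mathcal B}$.

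The constant symplectic form $\omega$ on $W$ is preserved by the differential of $A$, so it makes $N\to\mathcal B$ symplectic. Let $\lambda$ be half its contraction with the Euler field of $W$, so that $\mathrm d\lambda=\omega$. The internal differential of $\lambda$ is $\mathrm d$-closed, and so equals $-\mathrm d\phi$ for a unique $\phi\in(x,y)$. The internal differential of $\phi$ is $\mathrm d$-closed and lies in $(x,y)$, so is zero. Thus $(\phi,\lambda)$ is a primitive of $\omega$ which vanishes on the section $x=y=0$.

Let $X=p_*N$, formed over $\mathcal B$. It is a $(-d)$-shifted symplectic stack, and it is affine over $N$ because $\mathbf L_{\mathcal B}^\dagger$ is $0$-connective. The class $\mu$ vanishes on the section $x=y=0$, which therefore lifts to $\mathcal B\to X$. Combining this with $s=t=0$ gives a section $\mathcal B_0\to X$ of the affine morphism $X\to\mathcal B_0$. Such a section preserves stabilisers and closed points.

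The Atiyah class of $\Omega^1_{A/C}$ is represented by the commutator of the differential with the trivial connection on the basis $\mathrm dx_i,\mathrm dy_i$. This commutator is the third derivative of $H$, with one index raised by $\Pi$. By 3.2(i), we conclude that
$$\theta(X)|_{\mathcal B}\ \text{ is a non-zero multiple of the image of }\Theta(H).\tag{$***$}$$

**4.4** The following lemma is what makes $\theta$ survive étale localisation.

**Lemma.** *Let $\mathbf G_a$ act on $Z=(\mathbf P^1)^\nu$ by simultaneous translation. An equivariant étale sheaf of sets on $Z$, with non-empty stalk at $o=(\infty,\dots,\infty)$, has a global section.*

*Proof.* As $Z$ is proper, we may compute sections in the classical topology [SGA4, XVI.4.1]. Choose a section $s_0$ over $\Omega=\{|z_i|>R\text{ for all }i\}$, for some large $R$. For $z\in Z$, the function
$$a\mapsto(-a)\cdot s_0(z+a)$$
takes values in the stalk at $z$. It is locally constant on $\{a\in\mathbf C: z+a\in\Omega\}$, which is the complement of at most $\nu$ discs of radius $R$. Let $s(z)$ be its value on the unbounded component.

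Suppose $|z_i+a|>\nu R$ for all $i$. Then each disc subtends an angle less than $\pi/\nu$ at $a$, so some ray from $a$ misses all the discs. Hence $s(z)=(-a)\cdot s_0(z+a)$. For fixed $a$ our supposition is an open condition on $z$, and these open sets cover $Z$. So $s$ is continuous. ∎

**4.5** We can now determine the range of the local Darboux theorem. Étale neighbourhoods need not be representable or separated.

**Theorem.** *Let $G$ be an affine algebraic group over $\mathbf C$, and let $d\ge1$. The following are equivalent.*

i) *$G$ is reductive (not necessarily connected).*

ii) *In every $(-d)$-shifted symplectic stack with affine stabilisers, every $\mathbf C$-point with stabiliser $G$ has an étale neighbourhood which is a Darboux model.*

iii) *Every such point has an étale neighbourhood with a weak polarisation.*

*If $G$ is not reductive, (iii) already fails at a closed point of the quotient of a quasi-projective derived scheme by $G$.*

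*Proof.* The implication (i)⇒(ii) is [Pa, Theorem B] over the base $\operatorname{Spec}\mathbf C$. It provides, at a point with reductive stabiliser $G$, an étale symplectic chart which is a twisted cotangent bundle or a symplectic zero locus over a stack $[U/G]$ with $U$ affine. We saw (ii)⇒(iii) in 3.1. Now suppose that $G$ is not reductive.

*The stack.* Choose a subgroup $\mathbf G_a$ of the unipotent radical. By the Levi decomposition $G/\mathbf G_a$ is affine, so the torsor $G\to G/\mathbf G_a$ is trivial. Thus there is $\zeta\in\mathcal O(G)$ with $\zeta(ga)=\zeta(g)+a$ for $a\in\mathbf G_a$.

Let $V\subset\mathcal O(G)$ be a finite-dimensional subrepresentation, for right translation, containing $1$ and $\zeta$. The point $\infty=[1]\in\mathbf P(V)$ is fixed by $G$. The subgroup $\mathbf G_a$ acts by translations on the line $\mathbf P^1$ through $[1]$ and $[\zeta]$. Put $\nu=2d+8$ and
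$$\mathcal B_0=[(T\mathbf P(V))^\nu/G].$$

The Euler sequence gives an equivariant class in $H^1(\mathbf P(V),\Omega^1)$. As $\Omega^1$ is the sheaf of fibrewise linear functions on the tangent bundle, we obtain classes $e_1,\dots,e_\nu\in H^1(\mathcal B_0,\mathcal O)$. They define a map from the exterior algebra $\Lambda=\wedge(e_1,\dots,e_\nu)$ to $\Gamma(\mathcal B_0,\mathcal O)$. Put
$$u=e_1e_2+e_3e_4+\dots+e_{\nu-1}e_\nu,$$
and let $X$ be the stack of 4.3. It is affine over $\mathcal B_0$, so it is the quotient of a quasi-projective derived scheme by $G$. The fixed point $(\infty,\dots,\infty)$ of the zero section gives a closed point $x\in X$ with stabiliser $G$.

*A scheme on which $\theta$ is non-zero.* Let $M_0$ be the $\nu$-fold product of the first-order neighbourhood of the zero section in $T\mathbf P^1$. Each factor has structure sheaf $\mathcal O_{\mathbf P^1}\oplus\Omega^1_{\mathbf P^1}$. So the map $M_0\to\mathcal B_0$ induces a quis $\Lambda\to\Gamma(M_0,\mathcal O)$. Put
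$$M=\operatorname{Spec}_{M_0}\big(\mathcal O\otimes^L_{\mathbf C[u]}C/(t)^5\big)\longrightarrow\mathcal B\longrightarrow X.$$
This is a derived scheme with reduction $Z=(\mathbf P^1)^\nu$.

By 4.2(i), the powers of $(t)$ give a finite filtration of $C/(t)^5$ whose quotients are finite free $\mathbf C[u]$-modules with zero differential. Hence
$$\Gamma(M,\mathcal O)\simeq\Lambda\otimes_{\mathbf C[u]}C/(t)^5.$$
The subalgebra of $\Lambda$ generated by $u$ is $\mathbf C[u]/u^{d+5}$. It is self-injective, so it is a direct summand of $\Lambda$ as a graded $\mathbf C[u]$-module. Thus $C/((t)^5,u^{d+5})$ is a direct summand of $\Gamma(M,\mathcal O)$. By 4.2(iii) and $(***)$, we get $\theta(X)|_M\ne0$.

*Étale neighbourhoods.* Let $X'\to X$ be étale with $x$ in its image, and put $M'=M\times_XX'$. The étale morphism $M'\to M$ corresponds to a sheaf of groupoids $\mathcal U$ on the étale site of $Z$. Its automorphism groups are finite, as our stacks are quasi-separated.

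The map $Z\to X$ factors through $[Z/\mathbf G_a]$ and sends $o$ to $x$. So $\pi_0\mathcal U$ is equivariant, with non-empty stalk at $o$. By 4.4 it has a global section.

Let $\mathbf C[\mathcal U]$ be the complex of sheaves of chains on $\mathcal U$. Finite groups have no higher homology with complex coefficients, so $\mathbf C[\mathcal U]\to\mathbf C[\pi_0\mathcal U]$ is a quis. The global section therefore splits the augmentation $\mathbf C[\mathcal U]\to\mathbf C$. Since
$$\Gamma(M',\mathcal O)=R\operatorname{Hom}(\mathbf C[\mathcal U],\mathcal O_M),$$
the map $H^*(M,\mathcal O)\to H^*(M',\mathcal O)$ is injective.

It follows that $\theta(X')|_{M'}\ne0$. By 3.2(ii), $X'$ has no weak polarisation. So (iii) fails. ∎

**Corollary.** *For every $d\ge1$ the local statement proposed in [BG, 3.7] is false, already over $\mathbf C$ and at a point with stabiliser $\mathbf G_a$. It remains false if all conditions on the amplitude of $\mathbf L_Y$ are dropped.*

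**Remark.** For even $d$ there is a very small example. In 4.3 take $C=\mathbf C[u]$, $\mathcal B_0=B\mathbf G_a^{d+2}$ and $u=e_1e_2+\dots+e_{d+1}e_{d+2}$, where the $e_i$ are a basis of $H^1(\mathcal B_0,\mathcal O)$. Then $X$ has truncation $B\mathbf G_a^{d+2}$, and $\theta(X)$ restricts to a non-zero multiple of $u^{1+d/2}\ne0$. So a stack with a single point can already fail to have a Darboux form.
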